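\documentclass[runningheads,10pt]{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}
\newcommand{\UG}{\mathrm{UG}}

\title{Out-branchings with many leaves via vertex orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
An out-branching of a digraph is a spanning tree whose arcs point away
from a root. Alon, Fomin, Gutin, Krivelevich and Saurabh proved that

\smallskip
\begin{itemize}
\item if all in-degrees in a strongly connected digraph of order $n$ are
at least 3, then some out-branching has at least $(n/4)^{1/3}-1$ leaves;
\item if all out-branchings of a strongly connected digraph have fewer
than $k$ leaves, then its underlying graph has pathwidth $O(k\log k)$,
and the bound $4k$ holds for acyclic digraphs with a single source.
\end{itemize}
We give short, self-contained proofs of both results, starting from a
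preorder of an arbitrary out-branching. The first proof yields more than
$\sqrt{n}/3$ leaves. With a different ordering we also lower the
pathwidth bound for strongly connected digraphs to $4k-6$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In this paper we simplify the proofs of two basic results on the
{\sc Directed Maximum Leaf Out-Branching} problem. An {\em out-tree} in a
digraph $D$ is a subdigraph that is a rooted tree with all arcs directed
away from the root. Its {\em leaves} are the vertices without children,
and it is an {\em out-branching} if it contains every vertex of $D$. The
problem asks for an out-branching with as many leaves as possible.

For undirected graphs, connectivity and minimum degree at least 3
guarantee a spanning tree with at least $n/4+2$ leaves, where $n$ is the
number of vertices \cite{KW}. Alon, Fomin, Gutin, Krivelevich and Saurabh
\cite{AFGKS} found a directed counterpart of this bound, and they related
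the number of leaves to the pathwidth of the underlying graph $\UG(D)$.
Their two main results are the following.
\begin{itemize}
\item[(A)] Let $D$ be strongly connected. If $D$ has minimum in-degree at
least 3, or is an oriented graph with minimum in-degree at least 2, then
some out-branching of $D$ has at least $(n/4)^{1/3}-1$ leaves.
\item[(B)] Suppose that all out-branchings of $D$ have fewer than $k$
leaves. Then the pathwidth of $\UG(D)$ is $O(k\log k)$ if $D$ is strongly
connected, and at most $4k$ if $D$ is acyclic with a single source.
\end{itemize}
The proofs in \cite{AFGKS} cut a locally optimal out-branching into paths
and classify the arcs that enter each path. The proof of (B) also splits
the out-branching recursively at balanced separators.

Bonsma and Dorn \cite{BD} improved the bound in (A) to $\sqrt{n}/4$, which
has the right order of magnitude by examples in \cite{AFGKS}. They keep
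the same framework and add a construction, carried out in stages, of an
out-tree with many leaves along a long path. They also turn a locally
optimal out-branching into a tree decomposition of width at most $4k-5$.
Since a tree with fewer than $k$ leaves has pathwidth $O(\log k)$, this
gives a second route to the $O(k\log k)$ bound in (B).

The work closest to our proof of (A) is that of Daligault and Thomass\'e
\cite{DT}. They showed that an acyclic digraph with a single source and
$q$ vertices of in-degree at least 2 has an out-branching with at least
$q/3$ leaves (see also \cite{DGKY}), and they applied this to the forward
and to the backward arcs of a vertex ordering. To have a single source in
both directions, they work with 2-connected rooted digraphs and use a
directed $s$--$t$ numbering. We borrow their idea but allow many sources.
Any search ordering will then do, because the bound for the forward arcs
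limits the number of sources for the backward arcs. For minimum in-degree
3 this gives $\sqrt{n}/3$ leaves in a few lines, with no analysis of
paths. For oriented graphs, pairing consecutive vertices gives
$\sqrt{n/18}$, which is stronger than (A) and slightly weaker than the
bound of \cite{BD}.

Our proof of (B) needs no optimality of any kind, and no intermediate tree
decomposition. We list an arbitrary out-branching in preorder, visiting a
heaviest child last, and read off the bags. As in \cite{BD}, an arc that
crosses a cut is covered by its head. Another ordering, with a slightly
longer analysis, removes the logarithm from (B). We have not found this
linear bound on the pathwidth in the literature.

\smallskip
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:forests}
contains the lemma on acyclic subdigraphs. We prove (A) in
Section~\ref{sec:bounds} and (B) in Section~\ref{sec:pw}. The linear
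bound, which neither proof uses, is in Section~\ref{sec:linear}.
Extensions and questions are collected in Section~\ref{sec:disc}.

\section{Preliminaries}\label{sec:prelim}

Digraphs are finite and have no loops or parallel arcs, and an {\em
oriented graph} has in addition no directed 2-cycle. Paths in digraphs are
directed. A {\em source} is a vertex of in-degree zero. For
$Z\subseteq V(D)$, we write $D[Z]$ for the induced subdigraph and $N^+(Z)$
for the set of vertices {\em outside} $Z$ that have an in-neighbor in $Z$.
We call $Z$ {\em rooted} if $D[Z]$ has an out-branching, that is, if some
vertex of $Z$ reaches all the others within $Z$.

Following \cite{AFGKS}, we let $\ell(D)$ and $\ell_s(D)$ be the largest
numbers of leaves in an out-tree and in an out-branching of $D$,
respectively. Throughout, $n=|V(D)|$ and $\ell=\ell(D)$. The next two
facts are well known.

\begin{fact}\label{f:extend}
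If $D$ is strongly connected, or acyclic with a single source, then
$\ell_s(D)=\ell$.
\end{fact}
\begin{proof}
Extending an out-tree by an arc to a new vertex never lowers the number of
leaves. Hence an out-tree whose root reaches every vertex of $D$ grows
into an out-branching with at least as many leaves. In the acyclic case,
first add a path from the source to the root. By acyclicity it meets the
out-tree only in the root. \qed
\end{proof}

\begin{fact}\label{f:rooted}
If $Z$ is rooted, then $|N^+(Z)|\le\ell$.
\end{fact}
\begin{proof}
Attach the vertices of $N^+(Z)$ as leaves to an out-branching of $D[Z]$.
\qed
\end{proof}

Given an ordering $v_1,\ldots,v_n$ of $V(D)$, put
$V_{\le i}=\{v_1,\ldots,v_i\}$ and $V_{\ge i}=\{v_i,\ldots,v_n\}$. An arc
$v_iv_j$ is {\em forward} if $i<j$ and {\em backward} otherwise. In a
{\em search ordering}, every vertex except $v_1$ has an earlier
in-neighbor, so all the sets $V_{\le i}$ are rooted. An example is a
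{\em preorder} of an out-branching, which lists the root and then,
recursively, the subtrees of its children one after another. In a preorder
the subtree of each vertex is an interval beginning with that vertex. In
particular, each non-leaf is immediately followed by one of its children.

A {\em path decomposition} of a graph $G$ is a sequence of vertex sets,
called {\em bags}, such that each vertex lies in a nonempty interval of
bags and each edge has both ends in some bag. Its {\em width} is the
largest size of a bag minus one. The least possible width is the {\em
pathwidth} $pw(G)$.

\section{Optimal Out-Forests}\label{sec:forests}

Our proof of (A) consists of two applications of the following lemma. The
case $s=1$ is due to Daligault and Thomass\'e \cite{DT}, who derive it
from a bound on vertex covers. We argue directly, by the one-arc exchange
of \cite{AFGKS,BD} and an exchange of two arcs.

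\begin{lemma}\label{l:acyclic}
Let $H$ be an acyclic spanning subdigraph of $D$ with $s$ sources. Then at
most $s(3\ell-2)$ vertices have in-degree at least 2 in $H$.
\end{lemma}
\begin{proof}
Let every non-source of $H$ choose one of its in-neighbors in $H$ as its
parent. Since $H$ is acyclic, any such choice gives a spanning forest of
$s$ out-trees. Take such a forest $F$ with the largest number $p$ of
leaves. Clearly $p\le s\ell$.

As $F$ has $n-s$ arcs and $n-p$ non-leaves, the out-degrees of the
non-leaves satisfy $\sum_u(d^+_F(u)-1)=p-s$. Since $d\le 2(d-1)$ for
$d\ge2$, at most $2(p-s)$ vertices share their parent with another vertex.

Every other vertex $v$ of in-degree at least 2 in $H$ is an only child,
and has an in-neighbor $w(v)$ in $H$ different from its parent. Making
$w(v)$ the parent of $v$ turns the old parent into a leaf, so by
maximality $w(v)$ is a leaf of $F$. Moreover, $w$ is injective: if
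$w(v)=w(v')$ with $v\ne v'$, then moving both $v$ and $v'$ gains two
leaves and loses one. Hence there are at most $p$ such vertices $v$, and
the total is at most $3p-2s\le s(3\ell-2)$. \qed
\end{proof}

\section{Combinatorial Bounds}\label{sec:bounds}

\begin{theorem}\label{t:leaves}
The following hold for every strongly connected digraph $D$ of order $n$.
\begin{enumerate}
\item[(a)] If $D$ is an oriented graph and all in-degrees are at least 2,
then $\ell_s(D)>\sqrt{n/18}$.
\item[(b)] If all in-degrees are at least 3, then $\ell_s(D)>\sqrt{n}/3$.
\end{enumerate}
In particular, $\ell_s(D)\ge(n/4)^{1/3}-1$ in both cases.
\end{theorem}
\begin{proof}
By Fact~\ref{f:extend}, $\ell_s(D)=\ell$. Put $c=3\ell-2$. Let
$v_1,\ldots,v_n$ be a preorder of any out-branching $T$, and let $Q$ be
the set of vertices with at least two earlier in-neighbors. The forward
arcs form an acyclic spanning subdigraph with one source, so $|Q|\le c$ by
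Lemma~\ref{l:acyclic}. We begin with the second part.

(b) The backward arcs form an acyclic spanning subdigraph in which every
vertex outside $Q$ has in-degree at least 2. It has at most $c$ sources,
as they all lie in $Q$. By Lemma~\ref{l:acyclic}, $n-|Q|\le c^2$, and so
$n\le c+c^2<9\ell^2$.

(a) Let $H$ be the spanning subdigraph formed by the backward arcs and
those arcs of $D$ that have the form $v_{2i-1}v_{2i}$. No arc of $H$ leads
from a pair $\{v_{2i-1},v_{2i}\}$ to a vertex after that pair, and $D$ has
no directed 2-cycle, so $H$ is acyclic. Every vertex outside $Q$ has a
later in-neighbor, so $H$ has at most $c$ sources. For each $i\le n/2$,
either $v_{2i-1}$ is a leaf of $T$, or $v_{2i}\in Q$, or $v_{2i}$ has two
in-neighbors in $H$, namely $v_{2i-1}$ and a later vertex. By
Lemma~\ref{l:acyclic},
\[
\lfloor n/2\rfloor\le \ell+c+c^2=9\ell^2-8\ell+2,
\]
and so $n<18\ell^2$.

Finally, $4(\ell+1)^3=4(\ell/2+\ell/2+1)^3\ge27\ell^2>n$ in both cases, by
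the inequality of arithmetic and geometric means. \qed
\end{proof}

\section{Pathwidth and Parameterized Algorithms}\label{sec:pw}

A search ordering gives a narrow path decomposition as soon as its
suffixes have few out-neighbors.

\begin{lemma}\label{l:bags}
For every search ordering of $D$, the sets
\[
X_i=\{v_i\}\cup N^+(V_{\le i})\cup N^+(V_{\ge i}),\qquad i=1,\ldots,n,
\]
form a path decomposition of $\UG(D)$ of width at most
$\ell+\max_i|N^+(V_{\ge i})|$.
\end{lemma}
\begin{proof}
Let $v_a$ and $v_b$ be the first and the last among a vertex $v$ and its
in-neighbors. Then $v\in X_i$ exactly when $a\le i\le b$. In particular,
each arc $v_iv$ has both ends in $X_i$. The bound on the width holds
because $|N^+(V_{\le i})|\le\ell$ by Fact~\ref{f:rooted}. \qed
\end{proof}

\begin{theorem}\label{t:dag}
If $D$ is acyclic and has a single source, then
$pw(\UG(D))\le\ell_s(D)$.
\end{theorem}
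\begin{proof}
A topological ordering of $D$ is a search ordering in which every set
$N^+(V_{\ge i})$ is empty. Apply Lemma~\ref{l:bags} and
Fact~\ref{f:extend}. \qed
\end{proof}

For strongly connected digraphs we use the halving argument familiar from
heavy paths in trees \cite{ST}.

\begin{theorem}\label{t:log}
If $D$ is strongly connected and $\ell_s(D)<k$, then
$pw(\UG(D))\le k(2+\log_2k)$.
\end{theorem}
\begin{proof}
By Fact~\ref{f:extend}, $\ell\le k-1$. Take any out-branching, and let the
{\em weight} of a vertex be the number of leaves in its subtree. Choose a
preorder in which the last child of every non-leaf is a heaviest one. Each
other child then has at most half the weight of its parent. By
Lemma~\ref{l:bags}, it is enough to show that
$|N^+(V_{\ge i})|\le k(1+\log_2k)$ for $i\ge2$.

Let $B$ be the set of vertices before $v_i$ that have a child in
$V_{\ge i}$. Subtrees are intervals, so every $b\in B$ lies on the tree
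path from the root to $v_i$. Unless $b$ is the parent of $v_i$, the child
of $b$ on this path precedes $v_i$, and hence is not the last child of
$b$. Thus the weight, which never increases along the path, drops by a
factor of at least two at $|B|-1$ or more steps. Therefore
$|B|\le1+\log_2k$.

For $b\in B$, let $Z_b$ consist of $b$ and the subtrees of its children in
$V_{\ge i}$. These sets are rooted, and their union is $B\cup V_{\ge i}$.
Hence every vertex of $N^+(V_{\ge i})$ lies in $B$ or in some $N^+(Z_b)$,
and Fact~\ref{f:rooted} gives
$|N^+(V_{\ge i})|\le(\ell+1)|B|\le k(1+\log_2k)$. \qed
\end{proof}

This completes the proof of (B). The algorithmic consequences drawn in
\cite{AFGKS} follow in the same way as there.

\begin{corollary}\label{c:alg}
Whether $D$ has an out-branching with at least $k$ leaves can be tested in
time $2^{O(k\log k)}n^{O(1)}$ if $D$ is acyclic, and in time
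$2^{O(k\log^2k)}n^{O(1)}$ if $D$ is strongly connected.
\end{corollary}
\begin{proof}
An acyclic digraph with several sources has no out-branching. In the
remaining cases, the path decompositions above are built in polynomial
time, without knowing $\ell$. If the width exceeds $k-1$ in the acyclic
case, or $k(2+\log_2k)$ in the strongly connected case, the answer is yes.
Otherwise use standard dynamic programming, which computes $\ell_s(D)$
from a path decomposition of width $w$ in time $2^{O(w\log w)}n^{O(1)}$
(see \cite{BD}). \qed
\end{proof}

\section{A Linear Bound on Pathwidth}\label{sec:linear}

To remove the logarithm, we order the vertices by nested strong
components. The construction is Bourdoncle's weak topological ordering
\cite{Bou}.

\begin{lemma}\label{l:wto}
Let $D$ be strongly connected and $r\in V(D)$. Then $D$ has a search
ordering with $v_1=r$ such that, for every backward arc $v_tv_h$, the
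vertices $v_h,\ldots,v_t$ lie in one strong component of $D[V_{\ge h}]$.
\end{lemma}
\begin{proof}
We use induction on $n$. List $r$ first, followed by the strong components
of $D-r$ in topological order. Each component contains a vertex with an
in-neighbor outside it, and this in-neighbor comes earlier. Order the
component by induction, starting with that vertex. A backward arc either
ends in $r$, in which case $D[V_{\ge h}]=D$, or lies inside one component,
in which case the induction hypothesis applies. \qed
\end{proof}

\begin{theorem}\label{t:linear}
If $D$ is strongly connected, then $pw(\UG(D))\le4\ell_s(D)-2$.
\end{theorem}
\begin{proof}
Take the ordering of Lemma~\ref{l:wto}, fix $i$, and put
$Y=N^+(V_{\ge i})$. By Lemma~\ref{l:bags} and Fact~\ref{f:extend}, it is
enough to show that $|Y|\le3\ell-2$. Assume that $Y\ne\emptyset$, so that
$i\ge2$, and let $v_m$ be the last vertex with an out-neighbor in $Y$. For
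each $j$ with $i<j\le m$, we choose a path $P_j$ from the set
$I_j=\{v_i,\ldots,v_{j-1}\}$ to $v_j$.

If $v_j$ has an in-neighbor in $I_j$, let $P_j$ be a single arc. This path
avoids $Y$.

Otherwise $v_j\in N^+(V_{\le i-1})$. That set also contains $v_i$, so by
Fact~\ref{f:rooted} this happens for at most $\ell-1$ values of $j$. Let
$v_h$ be the last vertex of $Y$ with an in-neighbor in $V_{\ge j}$, which
exists because $j\le m$. Since $h<i<j$, Lemma~\ref{l:wto} puts $v_i$ and
$v_j$ in one strong component of $D[V_{\ge h}]$. Let $P_j$ be a shortest
path from $I_j$ to $v_j$ in $D[V_{\ge h}]$. By the choice of $h$, every
vertex of $Y$ after $v_h$ has an in-neighbor in $I_j$, so it can occur on
$P_j$ only as the second vertex. Hence $P_j$ contains at most two vertices
of $Y$.

Let $Z$ consist of $v_i$ and the vertices of all the paths $P_j$. Then
$|Y\cap Z|\le2(\ell-1)$. By induction on $j$, every vertex of $P_j$ is
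reachable from $v_i$ within $Z$, so $Z$ is rooted. As $Z$ contains
$v_i,\ldots,v_m$, we have $Y\setminus Z\subseteq N^+(Z)$.
Fact~\ref{f:rooted} now gives $|Y|\le2(\ell-1)+\ell$. \qed
\end{proof}

\section{Discussion and Open Problems}\label{sec:disc}

Theorems~\ref{t:leaves}, \ref{t:log} and \ref{t:linear} hold for every
digraph that has an out-branching, once $\ell_s(D)$ is replaced by
$\ell(D)$. The only addition needed is in Lemma~\ref{l:wto}: list the
strong components of $D$ in topological order, and start each one after
the first at a vertex with an in-neighbor in an earlier component. In
particular, the theorems cover all digraphs with $\ell_s(D)=\ell(D)>0$,
the class to which (A) and (B) are extended in \cite{AFGKS}.

Bonsma and Dorn \cite{BD} proved that if every arc of $D$ lies in an
out-branching, then $\ell(D)\ge3k$ implies $\ell_s(D)\ge k$. For such
digraphs, $\ell_s(D)<k$ therefore forces $pw(\UG(D))<12k$.
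Theorem~\ref{t:linear} also lowers the second running time in
Corollary~\ref{c:alg} to $2^{O(k\log k)}n^{O(1)}$. This matches
\cite{BD}, but branching algorithms are faster \cite{DGKY,KLR}.

Two constants remain to be determined. The first is the least $\alpha$
such that $pw(\UG(D))\le\alpha\,\ell_s(D)$ for all strongly connected
digraphs. For complete digraphs both parameters equal $n-1$, so
$1\le\alpha\le4$. The second is the largest $\beta$ such that
$\ell_s(D)\ge(\beta-o(1))\sqrt{n}$ for strongly connected digraphs with
all in-degrees at least 3. It is finite by the examples in \cite{AFGKS},
and Theorem~\ref{t:leaves} gives $\beta\ge1/3$.

\end{document}
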